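\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\HH}{\mathcal H^{d-1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}

\title{On directions determined by subsets of $\R^d$ at the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E\subset\R^d$, $d\ge2$, have positive and finite $(d-1)$-dimensional Hausdorff measure, and positive lower density almost everywhere. We prove that the set of directions determined by $E$ has positive measure on $S^{d-1}$ unless $E$ lies in a hyperplane. If $E$ meets every hyperplane in a null set, then the natural measure on the direction set is absolutely continuous. Positive measure was known for sets of dimension greater than $d-1$, and for rectifiable sets by a theorem of Orponen and Sahlsten. Our result covers purely unrectifiable sets, among them all Ahlfors regular ones, with no assumption of self-similarity or of quantitative non-flatness.

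We also deduce that a regular finite set $P$, not concentrated near a hyperplane, determines $\gtrsim\#P$ well separated directions.
\end{abstract}

\maketitle

\section{Introduction}

Problems of Erd\H os type ask how few geometric objects of a given kind a large point set can span. For directions the answer is linear. Ungar \cite{U} proved that $n$ non-collinear points in the plane determine at least $n-1$ directions, and Pach, Pinchasi and Sharir \cite{PPS} treated the corresponding problem in $\R^3$.

The continuous problem was studied by Iosevich, Mourgoglou and Senger \cite{IMS}. They showed by Fourier analysis that a subset of $\R^d$ of dimension greater than $d-1$ determines a set of directions of positive measure. This also follows from the slicing theorem \cite[Theorem 10.11]{M}. The true counterpart of a linear bound, however, is the case of dimension exactly $d-1$, where at each scale there are as many points as there are available directions. For rectifiable sets not contained in a hyperplane, positive measure was conjectured in \cite{IMS} and proved by Orponen and Sahlsten \cite{OS}.

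This paper concerns the remaining critical sets. A purely unrectifiable set of finite measure has null projections in almost every direction, and the energy integral used above the critical dimension diverges. Its direction set has full \emph{dimension}, by the work of Orponen, Shmerkin and Wang \cite{OSW} in the plane and of Ren \cite{Ren} in general. As for measure, Rossi and Shmerkin \cite{RS} settled the case of homogeneous sets, such as strongly separated self-similar sets without rotations. D\k{a}browski \cite{Dab} asked whether every purely unrectifiable planar set of positive and finite length determines almost every direction.

\begin{definition}
For $E\subset\R^d$, $d\ge2$, let
$$\D(E)=\Big\{\frac{x-y}{|x-y|}:x,y\in E,\ x\ne y\Big\}.$$
We call a Borel set $E$ \emph{critical} if $0<\HH(E)<\infty$ and
\begin{equation}\label{density}
\liminf_{r\to0}r^{1-d}\,\HH(E\cap B(x,r))>0\quad\text{for $\HH$-almost every }x\in E.
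\end{equation}
The \emph{direction measure} $\nu_E$ is the image of $\HH|_E\times\HH|_E$ under the map $(x,y)\mapsto(x-y)/|x-y|$. The surface measure on $S^{d-1}$ is denoted by $\sigma$.
\end{definition}

We prove two theorems.

\begin{theorem}\label{main}
Let $E\subset\R^d$ be critical, and suppose that $\HH(E\cap P)=0$ for every hyperplane $P$. Then $\nu_E\ll\sigma$.
\end{theorem}

\begin{theorem}\label{sets}
A critical set $E\subset\R^d$ satisfies $\sigma(\D(E))>0$ if and only if it is not contained in a hyperplane. If $E$ is purely unrectifiable, then $\sigma(\D(E)\cap O)>0$ for every non-empty open set $O\subset S^{d-1}$.
\end{theorem}

The second theorem follows from the first. If a hyperplane meets $E$ in positive measure, we look at that piece from a point of $E$ off the hyperplane. Otherwise Theorem \ref{main} applies. Finally, if $\nu_E(O)=0$, then no two points in the support of $\HH|_E$ have their direction in $O$, so the support lies on a Lipschitz graph.

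\begin{remark}
Condition \eqref{density} holds for rectifiable sets and for Ahlfors regular sets. Thus Theorem \ref{sets} proves the conjecture of \cite{IMS} with rectifiability weakened to \eqref{density}.
\end{remark}

\begin{remark}
The idea of the proof is that $\nu_E$ can oscillate at a scale $\delta$ only if $E$ has additive structure, and that each earlier scale at which $E$ fails to be flat destroys part of that structure. For uniformly regular or non-flat sets, gains of this kind are familiar from \cite{DZ} and \cite{CT}. Local linearization, as in \cite{HS}, gives access to the scales between $\delta$ and $\delta^{1/2}$. The difficulty is that the non-flat scales may be so sparse that none of them lies in this range. We reach the coarser scales by using the local Fourier spectra to build maps of $E$ into itself that are almost translations. Sparseness also makes any loss of $\delta^{-\epsilon}$, or even of $\log(1/\delta)$, unaffordable. We therefore prove an incidence estimate whose losses depend only on the number of non-flat scales.
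\end{remark}

\subsection{Sharpness of the main results}

The assumption $\HH(E)>0$ cannot be weakened to $\dim_HE=d-1$. Modifying the lattice example of \cite{IMS}, let $E$ be the intersection of the $\delta_i$-neighborhoods of the sets $q_i^{-1}\Z^d\cap[0,1]^d$, where $\delta_i=q_i^{-d/(d-1)}/\log q_i$ and $q_i$ increases rapidly. Then $E$ has dimension $d-1$ and lies in no hyperplane. The directions of pairs at distance at least $\rho$ have measure $\lesssim q_i^d(\delta_i/\rho)^{d-1}$, which tends to zero. Hence $\sigma(\D(E))=0$.

There is no pinned version of Theorem \ref{sets}. Simon and Solomyak \cite{SS} proved that the four-corner Cantor set has a null radial projection from every point. In \cite{IMS} this is taken to mean that its direction set is null. That inference is not valid, as \cite{RS} and Theorem \ref{sets} both show.

We do not obtain almost every direction, as asked in \cite{Dab}, and we do not know how to remove \eqref{density}. We expect the following.

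\begin{conjecture}
If $E\subset\R^d$ is a Borel set with $\HH(E)>0$, not contained in a hyperplane, then $\sigma(\D(E))>0$.
\end{conjecture}

\subsection{Structure of the paper}
Section \ref{s2} reduces Theorem \ref{main} to two propositions, which are proved in Sections \ref{s3} and \ref{s4}. Section \ref{s5} gives the discrete consequence.

\section{Proof of Theorem \ref{main}}\label{s2}

\subsection{Reductions}
A measure $\mu$ with support $F$ is \emph{regular} if $\mu(B(x,r))\approx r^{d-1}$ for $x\in F$ and $r\le\operatorname{diam}F$. By Pajot's covering theorem (\cite{Paj}, see also \cite{NTV}), a critical set is covered, up to a null set, by countably many compact sets on which $\HH$ is regular. The union of two such sets is another. We may therefore assume that $E\subset F$ and that $\mu=\HH|_F$ is regular. Constants $c,C$ may depend on $d$ and on the regularity constant. We write $e(s)=e^{2\pi is}$.

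We use the dyadic cubes of David \cite{Dav}. A cube $Q\subset F$ of level $k$ has side $\ell(Q)=2^{-k}$ and a center $z_Q$, with
$$F\cap B(z_Q,c\ell(Q))\subset Q\subset B(z_Q,C\ell(Q)).$$
Let $B_Q=B(z_Q,C_1\ell(Q))$, with $C_1$ large. The cubes have small boundaries, which has the following consequence. Let $\mathcal S$ be a disjoint family of subcubes of $R$, and let $T\ge1$. Consider the cubes $Q\subset R$, not contained in a member of $\mathcal S$, that lie within $T\ell(Q)$ of $F\setminus R$ or of some $S\in\mathcal S$ with $\ell(S)\ge\ell(Q)$. These satisfy
\begin{equation}\label{bdry}
\sum\mu(Q)\lesssim T^C\mu(R).
\end{equation}

Write $x=(x',x_d)$, and define the slope and the projection by
$$\theta(x,y)=\frac{x'-y'}{x_d-y_d},\qquad\pi_\theta x=x'-x_d\theta.$$
After a rotation and a dilation, it suffices to consider $Q_1\times Q_2$, where $Q_1,Q_2$ are cubes of level $0$ on whose product $x_d-y_d\approx1$ and $|\theta|\le1$. The \emph{ancestors} of a cube are the cubes of non-negative level containing it, itself included.

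\begin{lemma}\label{thin}
Let $s<d-1$ and $\epsilon>0$. There is $\tau>0$ with the following property. Suppose that $\mu_i\le\mu|_{Q_i}$, and that $\mu_1+\mu_2$ gives mass less than $\tau$ to the $r_0$-neighborhood of every hyperplane. Then there is a compact set $\Gamma\subset Q_1\times Q_2$, with $(\mu_1\times\mu_2)(\Gamma^c)\le\epsilon$, such that for $(x,y)\in\Gamma$ and $r>0$,
\begin{equation}\label{tubes}
\mu\{z\in Q_2:|\theta(x,z)-\theta(x,y)|\le r\}\le C_\Gamma r^s,
\end{equation}
and likewise with the roles of $x$ and $y$ exchanged. Here $C_\Gamma=C_\Gamma(s,\epsilon,r_0)$.
\end{lemma}

\begin{proof}
Ren's theorem \cite[Theorem 1.13]{Ren}, in the case of hyperplanes, gives a set $G$ of pairs, with complement of measure at most $\epsilon/10$, such that $\mu_2\{y\in T:(x,y)\in G\}\le C(s,\epsilon,r_0)r^s$ for every $r$-tube $T$ through $x$. Fix $x$, and push $\mu|_{Q_2}$ and $\mu_2|_{G_x}$ forward by $\theta(x,\cdot)$. By the Besicovitch covering theorem, the centers of balls on which the first image exceeds $L$ times the second have measure $O(1/L)$ for the second. Take $L$ large, argue symmetrically in $y$, and pass to a compact subset.
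\end{proof}

By compactness, the measures $\mu_i=\mu|_{E\cap Q_i}$ satisfy the hypothesis for small $r_0$. Fix $\Gamma$ as in the lemma, with $s$ close to $d-1$ as specified below. We must show that the slope pushes $(\mu\times\mu)|_\Gamma$ forward to an absolutely continuous measure.

\subsection{Counting the non-flat scales}
Fix a small $c_0>0$. Let $\beta(Q)$ be the least $w$ for which some hyperplane $P_Q$ satisfies
$$\mu\{x\in B_Q:\dist(x,P_Q)>w\ell(Q)\}\le c_0\ell(Q)^{d-1}.$$
Let $Q,R$ be neighbors, or child and parent. The points of $B_Q\cap B_R$ lying in both slabs have measure $\gtrsim\ell(Q)^{d-1}$, so they do not all lie near a $(d-2)$-plane. Hence $P_Q$ and $P_R$ agree up to $O(\beta(Q)+\beta(R))$, both in angle and in position relative to $\ell(Q)$. Chaining these estimates gives
\begin{equation}\label{chain}
\dist(x,P_Q)\lesssim\ell(S)+\sum_{S\subsetneq R\subset Q}\beta(R)\ell(R),\qquad x\in S\subset Q.
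\end{equation}

Let $\kappa>0$ be a small constant, fixed in Section \ref{s4}. Define
$$N(Q)=\max\{m\ge0:\ Q\text{ has at least $m$ ancestors $R$ with }\beta(R)\ge e^{-m^\kappa}\}.$$
This number does not decrease as we pass to subcubes. If $N(Q)\le2n$, then for $m>2n$ the $m$-th largest value of $\beta$ among the ancestors of $Q$ is less than $e^{-m^\kappa}$. So these values sum to $O(n)$, and once the $2n$ largest are omitted the sum is smaller than any power of $1/n$.

We also use Tolsa's coefficients
$$\alpha(Q)=\ell(Q)^{-d}\inf_{c,P}\sup_f\Big|\int f\,d(\mu-c\HH|_P)\Big|,$$
where $P$ is a hyperplane and $f$ is $1$-Lipschitz and supported in $2B_Q$.

\begin{lemma}\label{carleson}
The cubes $Q\subset Q_1\cup Q_2$ with $N(Q)\le2n$ satisfy $\sum\alpha(Q)^2\mu(Q)\lesssim n$.
\end{lemma}

\begin{proof}
We use two known results, in which the constants depend only on the data. A regular measure whose $L^1$ Jones coefficients $\beta_1$ satisfy the square Carleson condition is uniformly rectifiable \cite{DS}. Its coefficients $\alpha$ then satisfy the same condition \cite[Theorem 1.2]{To}.

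Divide our cubes into trees, starting a new tree whenever the sum of $\beta$ along a branch has increased by $1$. Each point lies in the tops of $O(n)$ trees. Fix a tree with top $R$, and let $\mathcal S$ consist of the maximal subcubes of $R$ outside the tree. Obtain $\mu'$ from $\mu|_R$ by spreading the mass of each $S\in\mathcal S$ evenly over a $(d-1)$-disc with center $z_S$ and radius $c\ell(S)$. This measure is regular.

A ball of radius $r$ that meets a disc with $\ell(S)\ge Cr$ meets no other part of the support, so its $\beta_1$ vanishes. The mass in any other ball comes from $O(1)$ neighboring cubes $Q$ of the tree, of side $\approx r$. By \eqref{chain}, for each $x$ the quantities $\beta(Q)+\dist(x,P_Q)/\ell(Q)$ have bounded sum over the cubes $Q\ni x$ of the tree. This remains true when $x\in S$ is moved to the disc. So the $\beta_1$ coefficients of $\mu'$ satisfy the Carleson condition, and therefore so do its $\alpha$ coefficients.

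Leave aside the cubes covered by \eqref{bdry}, with $T=C$. For the others, replacing $\mu'$ by $\mu$ changes $\alpha(Q)$ by at most $C\sum(\ell(S)/\ell(Q))^d$, summed over the $S\in\mathcal S$ near $Q$. This error is bounded, and its sum against $\mu(Q)$ is $O(\mu(R))$.
\end{proof}

\subsection{Admissible cubes}
Let $n$ be large, and put
$$a=n^{-10},\qquad M=a^{-9d},\qquad b=2^{\lceil(\kappa/40)\log_2n\rceil},\qquad\eta=b^{-A},$$
where $A$ is a fixed integer so large that $\eta\le M^{-10}$. We choose $s$ so that $\eta^{s-(d-1)}\le n$ for large $n$. Let $\Gamma_n$ be the union of those products $X_0\times Y_0$ of cubes of side $\eta$ that meet $\Gamma$. These sets decrease to $\Gamma$.

Fix one such product. Let $\theta_0$ be the slope between the centers, and let $J=B(\theta_0,C\eta)$, with $C$ large. Call $Q$ \emph{active} if $\alpha(Q)>a^{4d}$ or $Q$ has level $0$. If $Q$ is not active, then $F\cap B_Q$ lies within $Ca^4\ell(Q)$ of the hyperplane defining $\alpha(Q)$, and hence of $P_Q$.

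A subcube of $X_0$ or $Y_0$ is \emph{admissible} if each of its ancestors $Q$ has $N(Q)\le2n$ and satisfies the following conditions.
\begin{enumerate}
\item[(A1)] The angle between $P_Q$ and the vector $(\theta_0,1)$ is at least $a$.
\item[(A2)] $Q$ has at most $M$ active ancestors.
\item[(A3)] $\mu\{z\in B(z_Q,C\ell(Q)/\eta):|\pi_{\theta_0}(z-z_Q)|\le C\ell(Q)\}\le\eta^{-1/2}\ell(Q)^{d-1}$.
\end{enumerate}
If $Q$ is inactive and satisfies (A1), then
\begin{equation}\label{cone}
|\pi_\theta(z-x)|\gtrsim a|z-x|\qquad(x\in Q,\ z\in F,\ \ell(Q)\le|z-x|\le2\ell(Q),\ \theta\in J).
\end{equation}

\begin{lemma}\label{few}
The pairs $(x,y)\in\Gamma_n$ for which $x$ or $y$ lies in a cube with $N\le2n$ that violates one of \textup{(A1)--(A3)} have measure $O(C_\Gamma n^{-8})$.
\end{lemma}

\begin{proof}
By Lemma \ref{carleson}, condition (A2) costs measure $O(na^{-8d}/M)$. Now fix $x$. The normals of the planes $P_Q$, for $x\in Q$ and $N(Q)\le2n$, lie within $\eta$ of $O(n)$ vectors. So (A1) excludes a set of slopes $\theta_0$ of measure $O(na)$.

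By regularity, the left side of (A3) has integral $O(\ell(Q)^{d-1}\log n)$ in $\theta_0$. So each level excludes slopes of measure $O(\eta^{1/2}\log n)$. By \eqref{cone}, while (A1) and (A2) hold, (A3) can fail only within $O(\log n)$ levels of an active ancestor. There are $O(M\log n)$ such levels.

Altogether the excluded slopes are covered by $O(n^{-9}\eta^{1-d})$ balls of radius $\eta$. The bound \eqref{tubes} holds on $\Gamma_n$ for $r\ge\eta$, up to a constant, and the lemma follows.
\end{proof}

\subsection{Two propositions}
Let $\varphi$ be the infinite convolution of the uniform distributions on the centered cubes of sides $c2^{-j}$, $j\ge0$, in $\R^{d-1}$. It is smooth and has small support. Let $\varphi_k$ be its $L^1$-normalized dilate to scale $\delta=2^{-k}$.

Let $X_k$, for $2^{-k}\le\eta$, be a decreasing sequence of sets, where $X_k$ is a union of admissible cubes of level $k$ in $X_0$. Put
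$$g_k(\cdot,\theta)=\varphi_k*\pi_\theta(\mu|_{X_k}),\qquad G_k=\delta\nabla_tg_k.$$
Let $m_k(t,\theta)$ be the number of cubes $Q$ of $X_k$ with $|t-\pi_\theta z_Q|\le C\delta$, where $C$ is a large constant. The first proposition says that little happens on the lines meeting many cubes.

\begin{proposition}\label{rich}
There are numbers $E_k\ge0$, with $\sum E_k\le n^C$, such that the following holds whenever $\exp(n^\kappa)\le K\le e^n$:
\begin{align}
\int_{m_k<K}|G_k|^2\,dt&\lesssim KE_k\qquad\text{for every }\theta\in J,\label{r1}\\
\sum_k\int_J\int_{m_k\ge K}|G_k|^2\,dt\,d\theta&\le\exp(-(\log K)^{1/4}),\label{r2}\\
\sup_k\int_J\int_{m_k\ge CK}m_k^2\,dt\,d\theta&\lesssim\exp(-(\log K)^{1/4}).\label{r3}
\end{align}
\end{proposition}

Let $h:\R^{d-1}\to[0,1]$ be continuous with compact support. Define $h_k$ by $\widehat{h_k}(\zeta)=\hat h(\zeta)\chi(2^{-k}\zeta)$, where $\chi$ is a smooth bump equal to $1$ near the origin. Put $H_k=h_k-h_{k-1}$, and
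$$d\tilde\mu=(x_d-y_d)^{1-d}d\mu(x)d\mu(y),\qquad T_k(X,Y)=\int_{X\times Y}H_k(\theta(x,y))\,d\tilde\mu.$$
The second proposition gives a gain at a single scale after $n$ non-flat scales.

\begin{proposition}\label{single}
Let $X\subset X_0$ and $Y\subset Y_0$ be unions of admissible cubes of level $k$. If every cube of $Y$ has $N>n$, then $|T_k(X,Y)|\le\exp(-6n^\kappa)$.
\end{proposition}

Both propositions also hold with $X_0$ and $Y_0$ interchanged.

\subsection{Conclusion of the proof}
Let $\tau_n(x,y)\in[n-1,\infty]$ be the last level at which the cubes containing $x$ and $y$ both have $N\le n$. Set $h_\infty=h$. We claim that
\begin{equation}\label{periods}
\Big|\int_{\Gamma_n}(h_{\tau_{2n}}-h_{\tau_n})\,d\tilde\mu\Big|\lesssim\frac1n,\qquad
\Big|\int_{\Gamma_n}(h_{\tau_n}-h_{n-1})\,d\tilde\mu\Big|\lesssim\frac1n+C_n\|h\|_2
\end{equation}
for $n$ large in terms of $C_\Gamma$. Here all functions are evaluated at $\theta(x,y)$.

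Expand the integrands as sums of terms $H_k$, and stop each sum when one of the two cubes ceases to be admissible. Partial sums are bounded, so by Lemma \ref{few} the error is $O(1/n)$. Fix one of the $n^C$ products $X_0\times Y_0$. Let $X_k,Y_k$ be the unions of all admissible cubes of level $k$, and let $X_k',Y_k'$ be the unions of those with $N\le n$. The two integrals become
$$\sum_{k\ge n}\big(T_k(X_k,Y_k)-T_k(X_k',Y_k')\big)\qquad\text{and}\qquad\sum_{k\ge n}T_k(X_k',Y_k').$$

Multiply $H_k$ by a smooth cutoff, supported in $J$ and equal to $1$ on the slopes of $X_0\times Y_0$. Call the result $H$. With $r=x_d-y_d$, Fourier inversion gives
$$r^{1-d}H(\theta(x,y))=\int\Big(\int H(\theta)\,e(\zeta\cdot\pi_\theta(x-y))\,d\theta\Big)d\zeta.$$
Up to an error $O(\delta)$, only frequencies $|\zeta|\approx1/\delta$ contribute, and there $|\hat\varphi(\delta\zeta)|\gtrsim1$. By Plancherel's theorem,
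$$|T_k(X_k,Y_k)|\lesssim\delta+\int_J|H_k(\theta)|\big(\|G_k^X(\cdot,\theta)\|_2^2+\|G_k^Y(\cdot,\theta)\|_2^2\big)d\theta,$$
and similarly for the primed sets.

Apply \eqref{r1} and \eqref{r2} to the four sequences, with $K=\exp(n^\kappa)$, and add the four numbers $E_k$. Both $|T_k(X_k,Y_k)|$ and $|T_k(X_k',Y_k')|$ are then at most $CKE_k\|H_k\|_2$, up to errors whose sum over $k$ is smaller than any power of $1/n$. Since $\sum\|H_k\|_2^2\lesssim\|h\|_2^2$, this gives the second bound in \eqref{periods}.

For the first bound we may assume that $h$ is supported in $B(0,2)$, so that $\|h\|_2\lesssim1$. By Cauchy--Schwarz, the levels with $E_k\le K^{-4}$ contribute at most $n^C/K$. There are at most $n^CK^4$ other levels. For each of these,
$$T_k(X_k,Y_k)-T_k(X_k',Y_k')=T_k(X_k\setminus X_k',Y_k)+T_k(X_k',Y_k\setminus Y_k'),$$
which is $O(K^{-6})$ by Proposition \ref{single}. This proves \eqref{periods}.

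Now consider the function
$$1_{\Gamma_n}h_{\tau_n}+\sum_{i\ge0}1_{\Gamma_{2^in}}\big(h_{\tau_{2^{i+1}n}}-h_{\tau_{2^in}}\big).$$
Its partial sums are bounded, it equals $h$ on $\Gamma$, and it vanishes outside $\Gamma_n$. Also $\|h_{n-1}\|_\infty\le C_n\|h\|_2$. Therefore
\begin{equation}\label{final}
\int_\Gamma h(\theta(x,y))\,d\tilde\mu\lesssim\tilde\mu(\Gamma_n\setminus\Gamma)+\frac1n+C_n\|h\|_2.
\end{equation}
Given a compact null set of slopes, take $h=1$ on that set, let $\|h\|_2\to0$, and then let $n\to\infty$. This proves Theorem \ref{main}.

\section{Proof of Proposition \ref{rich}}\label{s3}

We begin with a version of Kaufman's estimate \cite{Ka}. If $x$ lies in an admissible cube of side at most $r$, then
\begin{equation}\label{kauf}
\int_J\mu\{z\in X_0:|\pi_\theta(z-x)|\le r\}\,d\theta\lesssim Mr^{d-1}.
\end{equation}
Indeed, $B(x,r)$ and each dyadic annulus around it contribute $O(r^{d-1})$. By \eqref{cone} and (A2), only $O(M)$ annuli contribute at all.

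We treat the first component of $G_k$, which we call $G$. The others are handled in the same way. The letter $y$ denotes the center of a cube of $X_k$, and $v_y=(t-\pi_\theta y)/\delta$.

\subsection{Decomposition into packets}

\begin{lemma}
For $\theta\in J$ we can write $G=\sum_y\psi_y(v_y,\theta)$, where $\psi_y$ is supported in $|v|\le C$ and has $C^1$ norm $a_y$. The numbers $E_k=\delta^{d-1}\sum_ya_y^2$ satisfy $\sum_kE_k\le n^C$.
\end{lemma}

\begin{proof}
Let $\psi_y^0$ be the contribution to $G$ of the cube with center $y$. Let $\chi_y$ be a non-negative bump function of $v_y$, equal to $1$ on the support of $\psi_y^0$. Write $y\sim z$ if $|y-z|\le M\delta$, and set
$$\psi_y=\chi_y\sum_{z\sim y}\frac{\psi^0_z}{\sum_{z_1\sim z}\chi_{z_1}}.$$
These functions sum to $G$, and $a_y\le M^C$.

Let $R$ be the ancestor of side $\approx M\delta$. Suppose that $R$ is inactive and that $F\cap B(y,10M\delta)\subset X_k$. Take a line with slope in $J$ passing within $C\delta$ of $y$. By (A1), the points of $F\cap B_R$ within $C\delta$ of this line lie within $M\delta/10$ of $y$. So all the relevant denominators coincide. The numerators add up to the integral against $\mu$ of $\delta^{1-d}(\partial_1\varphi)((t-\pi_\theta x)/\delta)$, cut off smoothly near $y$. This function and its derivatives in $(v_y,\theta)$ integrate to zero over the hyperplane defining $\alpha(R)$. Hence $a_y\le M^C\alpha(R)$.

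Lemma \ref{carleson} now bounds the sum over these $y$, and over those for which $R$ is active. The rest are handled by \eqref{bdry}.
\end{proof}

The estimate \eqref{r1} follows by Cauchy--Schwarz. Next we show that \eqref{r2} implies \eqref{r3}. We have $\varphi_{k-1}=\varphi_k*u_k$, where $u_k$ is uniform on a cube of side $\approx\delta$, and so $g_k*u_k\le g_{k-1}$. Also $g_k\lesssim m_k(t,\theta)$ on $B(t,\delta)$. Taylor's formula and the Poincar\'e inequality give
$$\int(g_k-CK)_+^2\,dt\le\int(g_{k-1}-CK)_+^2\,dt+C\int_{m_k\ge K}|G_k|^2\,dt.$$
At the first level $g_k\lesssim1$, so the left side is controlled by \eqref{r2}. Finally, $m_k$ is at most a constant times a local average of $g_k$. This gives \eqref{r3}.

\subsection{Reduction to one frequency}
Put $W=\exp((\log K)^{1/3})$. This is larger than any power of $n$ and smaller than any power of $K$. Let $w$ be a smooth bump supported in $[-2,2]$ and equal to $1$ on $[-1,1]$, and let $\mathbf e_1$ be the first coordinate vector. Define
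$$\Phi(t,\theta,\xi)=\int G(t+\delta v\mathbf e_1,\theta)\,w(v/W)\,e(-\xi v)\,dv.$$
Say that $y$ is \emph{on} the line $(t,\theta)$ if $v_y\in[-10W,10W]\times[-C,C]^{d-2}$. Let $\Omega$ be the set of lines with $\theta\in J$ having at least $K$ centers on them. By Plancherel's theorem,
\begin{equation}\label{planch}
\int_J\int_{m_k\ge K}|G|^2\lesssim\frac1W\int_\Omega\int|\Phi|^2\,d\xi\,dt\,d\theta.
\end{equation}

Consider first the frequencies outside the band $W^{-1/100}\le|\xi|\le W^{1/100}$. Put $\Theta(\zeta)=(1+|\zeta|)^{-10d}$. Since $\hat G$ contains the factor $\delta\zeta_1\hat\varphi(\delta\zeta)$, these frequencies contribute at most
$$CW^{-1/100}\int_J\int\big(\Theta(2^{-k-1}\zeta)-\Theta(2^{-k}\zeta)\big)\,\big|(\pi_\theta\mu|_{X_k})^\wedge(\zeta)\big|^2\,d\zeta\,d\theta.$$
Write this as a double integral over $X_k\times X_k$, and sum over a finite initial range of $k$. For each pair of points the sum telescopes. The function $\Theta$ is an average of the multipliers $e^{-u|\zeta|}$, so its kernel is positive and $O((1+|t|)^{-d})$. By \eqref{kauf}, the total is $O(MW^{-1/100})$.

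It remains to show that the band contributes at most $W^{-1/10}E_k$ to \eqref{planch}, for each fixed $k$. We make two reductions.

First, divide the centers into classes $\cY_i$ according to $a_y\approx2^{-i}$. By \eqref{kauf}, the cross term between the classes $i<i'$ is at most $W^C2^{-i-i'}\delta^{d-1}\#\cY_i$. Such terms are negligible when $i'-i>C\log W$. At the cost of a factor $\log W$, we may therefore work with one class $\cY$, normalize so that $a_y\le1$, and replace $E_k$ by $\delta^{d-1}\#\cY$.

Second, call $y,z$ \emph{aligned} if $|\pi_\theta(y-z)|\le W^2\delta$ for some $\theta\in J$. By \eqref{cone}, the distances from $y$ to the centers aligned with it fall in $O(M)$ dyadic ranges. Take a $b$-adic grid on the $x_d$-axis, shifted uniformly at random over a length $1/2$ in such a way that one unit interval always contains all the heights $y_d$. Call $y$ \emph{safe} if, for every $z$ aligned with $y$, the heights of $y$ and $z$ lie in the same grid interval of each length exceeding $|y-z|/\eta$. This has probability $1-O(M\eta)\ge1/2$. Now
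$$\psi_y=\E\big[1_{\{y\text{ safe}\}}\psi_y\big]/\mathbb P(y\text{ safe}),$$
so by convexity we may fix the grid and assume that all of $\cY$ is safe.

From now on $\Phi$ is formed from $\cY$ alone, and $\tilde m(t,\theta)$ counts the points of $\cY$ on the line.

\begin{lemma}\label{coherent}
Let $\xi$ lie in the band, and let $m\ge K^{1/2}$. The lines with $\theta\in J$, $m\le\tilde m\le2m$ and $|\Phi|\ge W^{-2/3}m$ have measure at most $m^{-2-c}\delta^{d-1}\#\cY$.
\end{lemma}

This finishes the proof. Indeed, in units of $\delta^{d-1}\#\cY$, the lines in the lemma contribute at most $K^{-c/3}$ after summing over dyadic $m$. By \eqref{kauf} we have $\iint\tilde m^2\lesssim MW^2$ in these units, so the lines with $|\Phi|\le W^{-2/3}\tilde m$ contribute $O(MW^{-1/3+1/100})$. Finally, on the lines of $\Omega$ with $\tilde m\le K^{1/2}$ we have $|\Phi|^2\lesssim K^{1/2}\tilde m$, while \eqref{kauf} gives $\int_\Omega\tilde m\le W^C/K$.

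\subsection{Proof of Lemma \ref{coherent}}
The argument is in the spirit of the Erd\H os--Kahane method \cite{PSS}. If the sum $\Phi$ is large, then many of its partial sums have nearly equal phases, and this determines digits of $\theta_1$. We show that it determines more digits than are needed to specify a point on the line.

The grid intervals of length $b^{-j}$ are the \emph{nodes} of level $j$. Choose $j_*$ and $D$ so that $b^{-j_*}\approx W^5\delta$ and $b^{-D}\approx W^{-2}$, up to factors of $b$. For a node $I$, let $\Phi_I$ be the part of $\Phi$ coming from the centers with height in $I$. Let $m_I$ be the number of those centers on the line. Define
$$V_I=\frac1D\sum_{i\ge0}\Big(1-\frac1D\Big)^i\sum_{I'\subset I,\ |I'|=b^{-i}|I|}|\Phi_{I'}|.$$
Let $V_I^+$ be the sum of $V$ over the children of $I$, and put $\lambda_I=1-|\Phi_I|/V_I^+$ (or $1$, if $V_I^+=0$). Then
$$|\Phi_I|\le V_I\le V_I^+\lesssim m_I,\qquad 1-V_I/V_I^+=\lambda_I/D.$$

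\medskip\noindent\emph{Step 1: a random path.}
Fix a line as in the lemma. Starting from the root, move from $I$ to a child $I'$ with probability $V_{I'}/V_I^+$, until level $j_*$. A node $I$ is reached with probability $V_I/V_{\rm root}$ times the product of the ratios $V/V^+$ above it. This has three consequences.

First, each final node has probability at most $W^C/m$, so the entropy of the path satisfies
\begin{equation}\label{entlow}
\Ent\ge\log m-C\log W.
\end{equation}
Second, $\E\prod V_I^+/V_I\lesssim W^{2/3}$, where the product runs along the path. By Jensen's inequality,
\begin{equation}\label{loss}
\E\sum\lambda_I\lesssim\log^2W.
\end{equation}
Third, with probability $1-O(W^{-1/12})$, every node of the path satisfies
\begin{equation}\label{regular}
V_I\ge W^{-3/4}m_I.
\end{equation}

For the descendants $I'$ of $I$ at depth $D$, let $S_I=\sum|\Phi_{I'}|$ and $p_{I'}=|\Phi_{I'}|/S_I$. The inner sums defining $V_I$ increase with $i$, and so $S_I-|\Phi_I|\lesssim\lambda_IV_I^+$. It follows that $p$ induces the transition probabilities at $I$ up to $O(\lambda_I)$ in total variation.

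Let $q_l(I)$ be the probability that the midpoints of two independent $p$-samples are at a distance in $(b^{-l-1}/2,\,b^{-l}]$. We set $q_l(I)=0$ if $S_I=0$. Along a path, put
$$q_l=\sum q_l(I),\qquad\lambda_l=\sum\lambda_I,$$
where both sums run over the nodes of the path with level in $[l-A-1,l]\cap[0,j_*)$. Only $O(M)$ of the $q_l$ are non-zero. We call $l$ a \emph{hit} if these nodes satisfy \eqref{regular}, and
$$q_l\ge M^{-3},\qquad\lambda_l\le b^{-8}q_l.$$
Let $\bar u_l=\min(1,bq_l)$. Let $u_l=\bar u_l$ at hits, and $u_l=0$ otherwise. The \emph{score} of the path is
$$Z=\log(b/8)\sum_{l\ge1}\max(u_l,u_{l+1})-b^{10}\sum_l\lambda_l.$$
These definitions make sense for every line and every center $y$ on it, using the nodes that contain $y_d$.

\medskip\noindent\emph{Step 2: large scores are rare.}
Fix $y$, $v_y$ and $\theta_2,\dots,\theta_{d-1}$, and let $\theta_1$ vary. We claim that
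\begin{equation}\label{score}
\int e^Z\,d\theta_1\lesssim1.
\end{equation}
Partition the $\theta_1$-axis into nested \emph{windows}, those of order $l$ having length $w_l=\delta b^l/(4|\xi|)$. Suppose that $l$ is a hit at $\theta^*$, with value $q^*$, and that $\theta$ lies in the same window of order $l$. Let $I$ be one of the nodes defining $q_l$.

The term of $\Phi$ belonging to a center $z$ is $e(\xi v_{z,1})$ times an amplitude. This amplitude has Lipschitz constant $O(1/W)$ in $v_{z,1}$ and $O(1)$ in $\theta$. Passing from $\theta^*$ to $\theta$ changes $v_{z,1}$ by $(z_d-y_d)(\theta_1-\theta_1^*)/\delta$, which is $O(W^{1/50})$ for $z_d\in I$. If $I'$ has depth $D$ in $I$ and midpoint $s_{I'}$, we obtain
$$\Phi_{I'}(\theta)=e\big(\xi(s_{I'}-y_d)(\theta_1-\theta_1^*)/\delta\big)\,\Phi_{I'}(\theta^*)+\text{error}.$$
The errors sum to $O(W^{-49/50}m_I)$. By \eqref{regular} this is at most $W^{-1/5}S_I(\theta^*)$. In particular, $q_l(\theta)$ is within a factor $2$ of $q^*$.

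Since $1-|\Phi_I|/S_I\lesssim\lambda_I$, the phases of two $p$-samples differ by $O(\lambda_I)$ in mean square. Comparing these phases at $\theta$ and at $\theta^*$, for the pairs counted by $q^*$, gives
$$q^*\Big(\frac{\theta_1-\theta_1^*}{bw_l}\Big)^2\lesssim\lambda_l(\theta)+\lambda_l(\theta^*)+W^{-1/5}.$$
So the window has a \emph{target} interval, of length $O(b^{-3}w_l)$, that contains all its hits. Outside the target, $\lambda_l\ge b^{-8}q^*/2$. A window without hits is given no target, and $q^*=0$.

Now define a random descent through the windows. In a window of order $l$, mark the children that meet its own target or that of its parent. There are at most four. Let $\rho=\frac12\min(1,2bq)$, where $q$ is the larger of the two values of $q^*$. Give each child probability $(1-\rho)/b$, and give each marked child an additional $\rho/4$. These numbers sum to at most $1$.

For a marked child, the ratio of its probability to $1/b$ is at least $(b/8)^{2\rho}$, and $2\rho\ge\max(u_l,u_{l+1})$. For an unmarked child, $u_l=u_{l+1}=0$, the ratio is at least $e^{-2\rho}$, and $\rho\lesssim b^9(\lambda_l+\lambda_{l+1})$. Hence the product of the ratios is at least $e^Z$. That product has integral $O(1)$, which proves \eqref{score}.

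\medskip\noindent\emph{Step 3: the expected score is large.}
Return to the random path. Call $l$ \emph{major} if $\bar u_l=1$. Consider a node $I$ of level $j$ and two independent choices of a child. They are neither equal nor adjacent with probability $O(\lambda_I+q_j)$. By safety, they are distinct with probability $O(\lambda_I+q_j+\dots+q_{j+A+1})$.

In particular, all but $O(\lambda_I+q_j)$ of the probability lies on three consecutive children. Using $p\log(1/p)\lesssim p\log M+M^{-3}$ and $\log M\le b$, we find that the entropy of this transition is at most
$$1_{\{j\text{ major}\}}\log b+C\sum_{i=0}^{A+1}\bar u_{j+i}+C\lambda_I\log M+M^{-2}.$$
The last term is needed only at the $O(M)$ nodes with more than one possible child.

Let $\mathsf m$ be the number of major levels, and $\mathsf r$ the number of maximal runs of consecutive major levels. Let $\mathcal E=C\,\E\sum\bar u_l+C\log^3W$. Summing the last bound and using \eqref{loss} gives
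\begin{equation}\label{ent1}
\Ent\le(\log b)\,\E\,\mathsf m+\mathcal E.
\end{equation}

For a second bound, divide the levels into blocks of length $A$. By (A3), a node has $O(\eta^{-1/2})$ occupied descendants at depth $A$, so each block has conditional entropy at most $\frac23A\log b$. We use this bound when the first level of the block is major, an event determined by the node at its top. Otherwise we use the bound for single transitions. At most $2\mathsf r$ blocks contain both major and non-major levels. Therefore
\begin{equation}\label{ent2}
\Ent\le(\log b)\,\E\big[\tfrac23\mathsf m+2A\mathsf r\big]+\mathcal E.
\end{equation}

Average \eqref{ent1} and \eqref{ent2}, giving the second the weight $1/(4A)$. We have $\mathsf m+\mathsf r\le1+\sum\max(\bar u_l,\bar u_{l+1})$, and the first term of $\mathcal E$ can be absorbed because $b$ is large. Thus
$$\Ent\le(1-c)(\log b)\,\E\sum\max(\bar u_l,\bar u_{l+1})+C\log^3W.$$
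On paths satisfying \eqref{regular}, $\sum(\bar u_l-u_l)\le1+b^9\sum\lambda_l$. Moreover $b^{11}\log^2W=o(\log m)$, by the choice of $b$ and $W$. The term $\log^3W$ above is only a shorthand bound for $\log M\,\log^2W$, which is what \eqref{loss} gives, and this quantity is also $o(\log m)$. With that value of the error term, \eqref{entlow} and \eqref{loss} yield $\E Z\ge(1+c)\log m$.

Always $Z\lesssim M\log b$, so $Z\ge(1+c/2)\log m$ with probability at least $M^{-2}$. Each final node has probability at most $W^C/m$. Hence at least $mW^{-C}$ centers on our line have such a score. By \eqref{score}, each center has such a score on a set of lines of measure $O(W\delta^{d-1}m^{-1-c/2})$. Double counting proves the lemma, and with it Proposition \ref{rich}.

\section{Proof of Proposition \ref{single}}\label{s4}

Put $\gamma=\exp(-(2n)^\kappa)$, and call a cube \emph{bent} if $\beta\ge\gamma$. Every cube of $Y$ has more than $n$ bent ancestors. We write $F(r)$ for the $r$-neighborhood of $F$.

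\subsection{Bent cubes obstruct translations}

\begin{lemma}\label{geom}
Let $Q$ be bent, $\ell=\ell(Q)$, $r=10\gamma^2\ell$ and $z\in F$. For a suitable constant $C_2$, the triples
$$(y,y_1,y')\in B(z_Q,c\ell/2)\times B_Q\times B(z,C_2\ell)$$
with $y'+y_1-y\notin F(r)$ have $\mu^3$-measure $\gtrsim\ell^{3(d-1)}$.
\end{lemma}

\begin{proof}
We choose a large integer $j$, then $C_2$, then a small $\epsilon$. Suppose that the conclusion fails. Then there are a point $y$ and a set $Z\subset F\cap B_Q$, with $\mu(B_Q\setminus Z)\le c_0\ell^{d-1}$, such that each $v\in Z-y$ translates all but $\epsilon\ell^{d-1}$ of the mass of $B(z,C_2\ell)$ into $F(r)$. By regularity, such a $v$ translates $F(ir)\cap B(z,C_2\ell/2)$ into $F((i+2)r)$, except for a set of volume $O(i^d\epsilon r\ell^{d-1})$.

Choose $v_1,\dots,v_d\in Z-y$ whose determinant is at least half the largest possible. Let $\Pi=\{\sum t_iv_i:|t_i|\le2\}$. Then $Z-y\subset\Pi$. Since $Q$ is bent, $\Pi$ has width at least $\gamma\ell$ in every direction.

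Iterating the translation property, we find a point $p$ and a set $Z'\subset Z$ of at least half the measure such that
$$p+(Z'-y)+10\sum k_iv_i\subset F(C_jr)\cap B(z,Cj\ell)\qquad(1\le k_i\le j).$$
Put $r'=C_jr$. The $r'$-neighborhoods of these $j^d$ sets are disjoint, and each has volume $\gtrsim r'\ell^{d-1}$. They lie in a set of volume $O(r'(j\ell)^{d-1})$. For large $j$ this is impossible.
\end{proof}

Let $y,y'$ be random centers of cubes of side $\Delta$ in a cube $R_0$, and let $\omega$ be a further finitely valued random variable. We call an outcome $(\omega,y,y')$ \emph{rigid} at a cube $Q\ni y$ if
$$|(y_1'-y')-(y_1-y)|\le\gamma^2\ell(Q)$$
for every possible outcome $(\omega,y_1,y_1')$ with $y_1\in2B_Q$.

\begin{lemma}\label{rigid}
Let $\cN=(\ell(R_0)/\Delta)^{d-1}$ and $L\ge1$. Suppose that
$$\Ent(y\mid\omega)\ge\log\cN-L,\qquad\Ent(y,y')\ge2\log\cN-L.$$
Let $\cQ$ be a family of bent subcubes of $R_0$, of side at least $\Delta/\gamma^3$. Then
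$$\E\,\#\{Q\in\cQ:y\in Q\}\lesssim\E\,\#\{Q\in\cQ:y\in Q,\text{ not rigid at }Q\}+L\log(1/\gamma).$$
\end{lemma}

\begin{proof}
Discretize $\mu$ at scale $\Delta$ on a large dilate of $B_{R_0}$, and normalize it. With respect to this measure and its square, the law of $y$ given $\omega$ and the law of $(y,y')$ have average relative entropy $O(L)$.

Fix finitely many Euclidean dyadic grids such that every ball lies in a cube of comparable size from one of them. Call an outcome \emph{typical} at scale $\ell$ if the following holds for all grid cubes $R\ni y$ and $R'\ni y'$ of equal side in $[\ell,C\ell]$. The law of $y$ given $\omega$ and $R$, and the law of $(y,y')$ given $R\times R'$, are within a small constant, in total variation, of the corresponding conditional reference measures, on cells of size $\gamma^3\ell$. By the chain rule and Pinsker's inequality, the expected number of atypical dyadic scales is $O(L\log(1/\gamma))$.

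Fix $Q\in\cQ$ and a cube $Q'$ of the same side $\ell$. Choose grid cubes $R\supset3B_Q$ and $R'\supset B(z_{Q'},2C_2\ell)$ as above. If the second closeness condition fails for $R\times R'$, then all outcomes in $Q\times Q'$ are atypical. Suppose that it holds. By Lemma \ref{geom}, with conditional probability $\gtrsim1$ given $R\times R'$, we have $y\in Q$ and
$$\mu\{y_1\in B_Q:y'+y_1-y\notin F(r/2)\}\gtrsim\ell^{d-1}.$$
If such an outcome is typical, then one of these points $y_1$ is within $C\gamma^3\ell$ of a possible value of $y$ given $\omega$. So the outcome is not rigid at $Q$. In either case,
$$\mathbb P(y\in Q,\ y'\in Q')\lesssim\mathbb P(y\in Q,\ y'\in R',\text{ atypical or not rigid}).$$
The cubes $R'$ have bounded overlap. Sum over $Q'$, and then over $Q$.
\end{proof}

\subsection{The large spectrum}
Let $\mu_0$ be supported in a ball of radius $O(1)$ and dominated by a regular measure. For $\xi\in\Z^d$, let $s(\xi)$ be the maximum of $|\hat\mu_0|$ on $B(\xi,\sqrt d)$. Upper regularity, Plancherel's theorem and the Sobolev inequality give
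\begin{equation}\label{upper}
\sum_{\xi\in B(\xi_0,R)}s(\xi)^2\lesssim R\qquad(R\ge1).
\end{equation}
For large $L$ and $\Lambda$, the \emph{large spectrum} is $S=\{|\xi|\le C\Lambda:s(\xi)\ge e^{-L}\}$.

\begin{lemma}\label{spectrum}
Let $L_1=L^C$. Apart from at most $e^{-L}\Lambda$ points, $S$ is a union of at most $e^{L_1}$ pieces of the following kind. For each piece there are radii $1=R_0<\dots<R_p<R_{p+1}=\infty$, with $p\le L_1$, and unit vectors $e_0,\dots,e_p$. Every difference $v$ of two points of the piece with $R_j\le|v|<R_{j+1}$ lies within $e^{L_1}R_j$ of the line $\R e_j$.
\end{lemma}

\begin{proof}
In this proof, $\lessapprox$ hides factors $\exp(L^C)$. By \eqref{upper}, an $R$-ball contains $\lessapprox R$ points of $S$.

The $1/R$-neighborhood of the support of $\mu_0$ has volume $O(1/R)$, by lower regularity. If $|\hat\mu_0(\xi)|\ge e^{-L}$, then by Cauchy--Schwarz the measure $e(-\xi\cdot x)\mu_0$, mollified at scale $1/R$, has squared $L^2$ norm $\gtrsim e^{-2L}R$. Summing over $R$-separated frequencies and using \eqref{upper}, we see that $S$ is covered by $\lessapprox\Lambda/R$ balls of radius $R$, for $1\le R\lesssim\Lambda$.

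It is enough to find a piece of size $\gtrapprox\Lambda$ in any $S'\subset S$ with $\#S'\ge e^{-L}\Lambda$. Let $f$ be an exponential sum with one frequency near each point of $S'$, and with unimodular coefficients chosen so that $\int f\,d\mu_0\ge e^{-L}\#S'$. At scale $1/\Lambda$ the density of $\mu_0$ is $O(\Lambda)$. So $\int|f|^4d\mu_0$ is at most $C\Lambda$ times the additive energy of $S'$. By H\"older's inequality, this energy is at least $e^{-CL}(\#S')^3$. (Compare \cite{Shk}.)

By the Balog--Szemer\'edi--Gowers theorem \cite{TV}, $S'$ contains a set $S''$ of size at least $e^{-CL}\Lambda$ with doubling constant at most $e^{CL}$. Sanders's theorem \cite[Theorem 1.1]{San} says that $2S''-2S''$ contains a symmetric generalized arithmetic progression $\mathcal P$ of rank $D\le L^C$ and size $\gtrapprox\#S''$. By the Pl\"unnecke inequality and Ruzsa's covering lemma, a translate of $2\mathcal P$ contains a set $\Sigma\subset S''$ with $\#\Sigma\gtrapprox\Lambda$. Put $\mathcal G=4\mathcal P$, so that $\Sigma-\Sigma\subset\mathcal G$. For $i\lesssim D$ we have $\#(i\mathcal G)\lessapprox\Lambda$, and we claim that
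\begin{equation}\label{gap}
\#(i\mathcal G\cap B(0,R))\lessapprox R\quad(R\ge1),\qquad\#(\mathcal G\cap B(0,R))\gtrapprox R\quad(1\le R\lesssim\Lambda).
\end{equation}
For the first bound, the sums $g+\xi$, with $g\in i\mathcal G\cap B(0,R)$ and $\xi\in\Sigma$, take $\lessapprox\Lambda$ values, each $\lessapprox R$ times. For the second, some ball of radius $R/2$ contains $\gtrapprox R$ points of $\Sigma$.

Write $\mathcal G=\iota(\mathcal B\cap\Z^D)$, where $\mathcal B$ is a box and $\iota$ is linear. For $R\ge1$, let $V_R$ be the span of the vectors $u\in\mathcal B\cap\Z^D$ with $|\iota u|\le R$. Let $R_1,\dots,R_p$ be the radii at which $V_R$ increases. Fix $R=R_j\lesssim\Lambda$, and consider the symmetric convex set $\mathcal C=\iota(\mathcal B\cap V_R)$. It contains every element of $\mathcal G$ of length less than $R_{j+1}$.

Choose a basis of $V_R$ among the vectors that define it. Rounding coefficients in this basis shows that every point of $\mathcal C$ is within $DR$ of $(D+1)\mathcal G$. If $\mathcal C$ contains a two-dimensional disc of radius $T\ge10DR$, then \eqref{gap} gives $(T/DR)^2R\lessapprox T$. Thus $T\lessapprox R$, and $\mathcal C$ lies within distance $\lessapprox R$ of a line. So $\Sigma$ is a piece.
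\end{proof}

\subsection{Linearization}
Let $\delta=2^{-k}\le2^{-n}$ and $\epsilon=\exp(-7n^\kappa)$. Choose a dyadic $\Delta\approx(\epsilon\delta)^{1/2}$, and put
$$\Lambda=\Delta/\delta,\quad\cN=\Delta^{1-d},\quad K_1=\exp((14n^\kappa)^4),\quad L=10\log(K_1/\epsilon).$$
By splitting $Y$ in two, we may assume one of the following.

\smallskip
\emph{Case 1.} Each cube of $Y$ has at least $n/2$ bent ancestors of side less than $\Delta$.

\emph{Case 2.} Each cube of $Y$ has at least $n/2$ bent ancestors of side at least $\Delta$.
\smallskip

We assume that $|T_k(X,Y)|>C\epsilon$, and derive a contradiction.

Let $U$ and $V$ range over the cubes of side $\Delta$ that meet $X$ and $Y$, respectively. For a pair $(U,V)$ with centers $x,y$, write $x-y=r\bar\theta$, where $\bar\theta=(\theta,1)$. Let $I$ be the cell containing $\theta$ in a grid of mesh $\Delta$.

A pair is \emph{light} if $O(K_1)$ of our cubes lie within $C\Delta$ of the line through $x$ and $y$. Each pair accounts for a set of lines of measure $\approx\cN^{-2}$. So by \eqref{r3}, applied on both sides at scale $\Delta$, all but $O(\epsilon^2\cN^2)$ pairs are light. We keep only light pairs. Then
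\begin{equation}\label{light}
\text{a given cube belongs to $O(K_1)$ pairs with a given cell $I$.}
\end{equation}

Let $\mu_U$ be the measure $\Delta^{1-d}\mu|_{X\cap U}$, rescaled to unit size about $x$. Define $\mu_V$ in the same way, and let $S_U,S_V$ be the large spectra. Let $H_I$ be the function $H_k$, cut off smoothly to a large dilate of $I$ and rescaled to unit size. Then $\|H_I\|_2\lesssim1$, and $\hat H_I$ is negligible outside $|\zeta|\approx\Lambda$. Since
$$\theta(x+\Delta p,y+\Delta q)=\theta+\Delta\,\pi_\theta(p-q)/r+O(\Delta^2),$$
the pair contributes at most $C\cN^{-2}(\epsilon+\min(1,\mathcal I))$ to $|T_k|$, where
$$\mathcal I=\int_{|\zeta|\approx\Lambda}|\hat H_I(\zeta)\,\hat\mu_U(\xi)\,\hat\mu_V(\xi)|\,d\zeta,\qquad\xi=\frac{(\zeta,-\zeta\cdot\theta)}r.$$

A frequency of size $\approx\Lambda$ lies within $O(1)$ of $\bar\theta^\perp$ for only $O(\cN/\Lambda)$ cells $I$. So by \eqref{upper} and \eqref{light}, the integrals of $|\hat\mu_U(\xi)|^2$ and $|\hat\mu_V(\xi)|^2$ in $\zeta$ are at most $K_1/\epsilon$, for all but $O(\epsilon\cN^2)$ pairs. Our assumption leaves at least $\epsilon\cN^2$ pairs that satisfy these bounds and have $\mathcal I\ge\epsilon$. For each of them, Cauchy--Schwarz lets us choose $\zeta$ so that
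\begin{equation}\label{three}
|\hat H_I(\zeta)|,\ |\hat\mu_U(\xi)|,\ |\hat\mu_V(\xi)|\ge e^{-L}.
\end{equation}
The same count of cells has another consequence. If each cube is assigned at most $e^{-L}\Lambda$ integer points, then the number of pairs whose $\xi$ is within $O(1)$ of a point assigned to $U$ or $V$ is
\begin{equation}\label{rare}
O(K_1e^{-L}\cN^2)=o(\epsilon\cN^2).
\end{equation}

\subsection{Case 1}
By \eqref{rare}, some $V$ has $\#S_V>e^{-L}\Lambda$. Then $\int_{|\xi|\lesssim\Lambda}|\hat\mu_V|^4\ge e^{-CL}\Lambda$. Hence there are at least $e^{-CL}\Lambda^{3(d-1)}$ quadruples of centers of $\delta$-cubes in $Y\cap V$ with $y_1-y_2=y_3-y_4+O(\delta)$.

Let $\omega$ be the difference $y'-y$, rounded to $\delta\Z^d$. Choose $(y,y')$ uniformly among the pairs whose value of $\omega$ occurs at least $e^{-CL}\Lambda^{d-1}$ times. There are at least $e^{-CL}\Lambda^{2(d-1)}$ such pairs. So Lemma \ref{rigid} applies in $V$, at resolution $\delta$, with $CL$ in place of $L$. Every outcome is rigid at every cube of side at least $\delta/\gamma^3$. We conclude that $n\lesssim L\log(1/\gamma)\lesssim n^{5\kappa}$, a contradiction.

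\subsection{Case 2}
Apply Lemma \ref{spectrum} to each $S_U$. Put
$$\gamma_1=e^{-5L_1},\qquad\gamma_2=(\gamma\gamma_1)^{10}.$$
Below, $L_2$ denotes quantities bounded by a fixed power of $L$, independent of $\kappa$.

By \eqref{rare}, we may assume that for each pair the integer point nearest to $\xi$ lies in a piece of $S_U$. By \eqref{light}, we may discard $O(K_1L_1e^{L_1}\gamma_1\cN^2)$ more pairs and assume that
\begin{equation}\label{angle}
|e_j\cdot\bar\theta|\ge\gamma_1\quad\text{for all the vectors $e_j$ of that piece.}
\end{equation}

Divide each piece into at most $e^{L_2}$ \emph{classes}, as follows. For each $j$, tile $\R^d$ by cubes of diameter $R_j/2$, and record the position of the tile modulo an integer of size $Ce^{L_1}/\gamma_2$. Within a class, no difference has length in $[R_j,e^{L_1}R_j/\gamma_2]$. Hence every difference $v$ within a class satisfies
\begin{equation}\label{straight}
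\dist(v,\R e_j)\le\gamma_2|v|\qquad\text{if }R_j\le|v|<R_{j+1}.
\end{equation}

\medskip\noindent\emph{Step 1: colors.}
Consider the bent subcubes of $Y_0$ with side in $[\Delta/\gamma_2^2,\gamma_2]$. Let $\cQ$ consist of those having at most $n$ ancestors of this kind. Each $V$ lies in at least $n/3$ cubes of $\cQ$, and $\sum_\cQ\mu(Q)\lesssim n$. Group the scales in this range into $O(n/\gamma_1)$ intervals, called \emph{bins}. We do this so that each bin either is a single scale, or carries cubes of $\cQ$ of total measure at most $\gamma_1$.

A scale $\rho$ is \emph{exceptional} for a piece if some $R_j$ lies in $[\gamma_2\Lambda\rho,\Lambda\rho/\gamma_2]$. A bin is exceptional if it contains such a scale. Each piece has $O(L_1\log(1/\gamma_2))$ exceptional bins. Along a run of consecutive non-exceptional bins, all these intervals lie in a single $[R_j,R_{j+1})$, so the run has a well-defined vector $e_j$.

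Discard the pair $(U,V)$ if $V$ lies in a cube of $\cQ$ whose bin has more than one scale and is exceptional for some piece of $S_U$. This removes at most $L_2e^{L_1}\gamma_1\cN^2=o(\epsilon\cN^2)$ pairs. For each remaining pair, at most $L_2$ cubes of $\cQ$ containing $V$ belong to bins that are exceptional for its piece.

The \emph{color} of a pair records the exceptional bins of its piece. It also records $r$ and the vectors of the non-exceptional runs, up to errors $\gamma_2$. There are at most $e^{L_2}$ colors. The purpose of the bins is to make this number independent of $\delta$.

\medskip\noindent\emph{Step 2: matching pairs.}
Label each pair by its color, its cell $I$, and the unit cell containing $\zeta$. By \eqref{three} and the bound on $\|H_I\|_2$, there are at most $e^{L_2}\cN$ labels. By Cauchy--Schwarz, there are at least $e^{-L_2}\cN^3$ quadruples $(U,V,\tilde U,\tilde V)$ in which the two pairs have the same label.

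Choose one uniformly. Let $y,\tilde y$ be the centers of $V,\tilde V$, and let $\omega$ record $U$, $\tilde U$ and the classes of the two pairs. By \eqref{light}, any three of the cubes determine the fourth up to $O(K_1)$ choices. Hence
$$\Ent(y\mid\omega)\ge\log\cN-L_2,\qquad\Ent(y,\tilde y)\ge2\log\cN-L_2.$$
Equality of the labels gives
\begin{equation}\label{match}
\tilde\theta=\theta+O(\Delta),\qquad\tilde r\tilde\xi=r\xi+O(1),\qquad\tilde r=r+O(\gamma_2).
\end{equation}

\medskip\noindent\emph{Step 3: rigidity.}
Let $Q\in\cQ$ contain $y$, and suppose that $\rho=\ell(Q)$ lies in a non-exceptional bin. The two pieces have vectors $e$ and $\tilde e=e+O(\gamma_2)$ at this scale. We show that the outcome is rigid at $Q$.

Take another outcome with the same $\omega$, marked by the subscript $1$, such that $y_1\in2B_Q$. Then $|\theta_1-\theta|\lesssim\rho$. Since $\xi\perp\bar\theta$ and $\xi_1\perp\bar\theta_1$,
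\begin{equation}\label{perp}
(\xi_1-\xi)\cdot\bar\theta=-\xi_1\cdot(\bar\theta_1-\bar\theta)=O(\Lambda\rho).
\end{equation}
By \eqref{angle} and \eqref{straight}, $|\xi_1-\xi|\lesssim\Lambda\rho/\gamma_1$. Note that $\gamma_2\Lambda\rho\ge1$. As $\rho$ is not exceptional, either $|\xi_1-\xi|\lesssim\gamma_2\Lambda\rho$, or \eqref{straight} applies with the vector $e$. In both cases $\xi_1-\xi$ is within $O(\gamma_2\Lambda\rho/\gamma_1)$ of $\R e$.

Put $\gamma_3=\gamma_2/\gamma_1^2$. Solving \eqref{perp}, and using $\rho\le\gamma_2$, we get
$$\xi_1-\xi=-\frac{\xi\cdot(\bar\theta_1-\bar\theta)}{e\cdot\bar\theta}\,e+O(\gamma_3\Lambda\rho).$$
The same formula holds with tildes, and its main term is linear in $\xi$. So \eqref{match} gives
$$\tilde\xi_1=(r/\tilde r)\,\xi_1+O(\gamma_3\Lambda\rho).$$
But \eqref{match} for the second outcome says that $\tilde\xi_1=(r_1/\tilde r_1)\xi_1+O(1)$. Therefore $\tilde r_1/r_1=\tilde r/r+O(\gamma_3\rho)$. The centers $x$ and $\tilde x$ are common to both outcomes, so
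$$\tilde y_1-\tilde y=\frac{\tilde r}r\,(r\bar\theta-r_1\bar\theta_1)+O(\gamma_3\rho)=y_1-y+O(\gamma_3\rho).$$
Since $\gamma_3$ is much smaller than $\gamma^2$, the outcome is rigid at $Q$.

Thus each outcome fails to be rigid at no more than $L_2$ cubes of $\cQ$. Lemma \ref{rigid}, applied in $Y_0$, gives $n\lesssim L_2\log(1/\gamma)\le n^{C\kappa}$. For small $\kappa$ this is a contradiction, and Proposition \ref{single} is proved.

\section{A consequence for finite point sets}\label{s5}

In \cite{IMS}, the theorem for dimensions above $d-1$ is converted into the bound $\#\D(P)\ge c_\epsilon(\#P)^{1-\epsilon}$ for finite sets satisfying an energy condition. The loss of $\epsilon$ comes from the missing endpoint. For regular sets we can now remove it, while keeping the directions separated.

\begin{definition}
Let $P\subset[0,1]^d$ be finite, and put $\delta=(\#P)^{-1/(d-1)}$. We call $P$ \emph{$C_0$-regular} if it is $\delta/C_0$-separated and
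$$C_0^{-1}(r/\delta)^{d-1}\le\#(P\cap B(p,r))\le C_0(r/\delta)^{d-1}\qquad(p\in P,\ \delta\le r\le1).$$
\end{definition}

\begin{theorem}
There is $\tau=\tau(d,C_0)>0$ with the following property. Suppose that $P$ is $C_0$-regular, and that the $r_0$-neighborhood of every hyperplane contains at most $\tau\,\#P$ of its points. Then $\D(P)$ has a $\delta$-separated subset with at least $c(d,C_0,r_0)\,\#P$ elements.
\end{theorem}

\begin{proof}
We may assume that $\delta$ is much smaller than $r_0$. Replace each point by a $(d-1)$-disc of radius $\delta/(4C_0)$, and let $\mu$ be the surface measure on the union. It is regular. After a similarity with bounded ratio, choose cubes $Q_1,Q_2$ as in Section \ref{s2}.

For small $\tau$, Lemma \ref{thin} with $\mu_i=\mu|_{Q_i}$ gives a set $\Gamma$ whose complement in $Q_1\times Q_2$ has measure as small as we wish. The constants in \eqref{final}, and the range of $n$ in which it holds, depend only on $d$, $C_0$ and $C_\Gamma$.

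Take $h=1$ on all the slopes of $Q_1\times Q_2$, supported within $C\delta$ of the slopes of $P$. The left side of \eqref{final} is then $\gtrsim1$. Fixing a large $n$, we obtain $\|h\|_2\ge c(d,C_0,r_0)$. So the $C\delta$-neighborhood of $\D(P)$ has measure bounded below, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CT} L. Cladek and T. Tao, {\it Additive energy of regular measures in one and higher dimensions, and the fractal uncertainty principle}, Ars Inven. Anal. (2021).

\bibitem{Dab} D. D\k{a}browski, {\it Quantitative Besicovitch projection theorem for irregular sets of directions}, arXiv:2211.16911.

\bibitem{Dav} G. David, {\it Wavelets and singular integrals on curves and surfaces}, Lecture Notes in Math. \textbf{1465}, Springer (1991).

\bibitem{DS} G. David and S. Semmes, {\it Singular integrals and rectifiable sets in $\R^n$}, Ast\'erisque \textbf{193} (1991).

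\bibitem{DZ} S. Dyatlov and J. Zahl, {\it Spectral gaps, additive energy, and a fractal uncertainty principle}, Geom. Funct. Anal. \textbf{26} (2016).

\bibitem{HS} M. Hochman and P. Shmerkin, {\it Local entropy averages and projections of fractal measures}, Ann. of Math. \textbf{175} (2012).

\bibitem{IMS} A. Iosevich, M. Mourgoglou and S. Senger, {\it On sets of directions determined by subsets of $\R^d$}, J. Anal. Math. \textbf{116} (2012); arXiv:1009.4169.

\bibitem{Ka} R. Kaufman, {\it On Hausdorff dimension of projections}, Mathematika \textbf{15} (1968).

\bibitem{M} P. Mattila, {\it Geometry of sets and measures in Euclidean spaces}, Cambridge University Press (1995).

\bibitem{NTV} F. Nazarov, X. Tolsa and A. Volberg, {\it The Riesz transform, rectifiability, and removability for Lipschitz harmonic functions}, Publ. Mat. \textbf{58} (2014).

\bibitem{OS} T. Orponen and T. Sahlsten, {\it Radial projections of rectifiable sets}, Ann. Acad. Sci. Fenn. Math. \textbf{36} (2011).

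\bibitem{OSW} T. Orponen, P. Shmerkin and H. Wang, {\it Kaufman and Falconer estimates for radial projections and a continuum version of Beck's theorem}, Geom. Funct. Anal. \textbf{34} (2024).

\bibitem{PPS} J. Pach, R. Pinchasi and M. Sharir, {\it Solution of Scott's problem on the number of directions determined by a point set in 3-space}, Discrete Comput. Geom. \textbf{38} (2007).

\bibitem{Paj} H. Pajot, {\it Conditions quantitatives de rectifiabilit\'e}, Bull. Soc. Math. France \textbf{125} (1997).

\bibitem{PSS} Y. Peres, W. Schlag and B. Solomyak, {\it Sixty years of Bernoulli convolutions}, Fractal geometry and stochastics II, Birkh\"auser (2000).

\bibitem{Ren} K. Ren, {\it Discretized radial projections in $\R^d$}, arXiv:2309.04097.

\bibitem{RS} E. Rossi and P. Shmerkin, {\it H\"older coverings of sets of small dimension}, J. Fractal Geom. \textbf{6} (2019).

\bibitem{San} T. Sanders, {\it On the Bogolyubov--Ruzsa lemma}, Anal. PDE \textbf{5} (2012).

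\bibitem{Shk} I. D. Shkredov, {\it On sets of large trigonometric sums}, Izv. Math. \textbf{72} (2008).

\bibitem{SS} K. Simon and B. Solomyak, {\it Visibility for self-similar sets of dimension one in the plane}, Real Anal. Exchange \textbf{32} (2006/07).

\bibitem{TV} T. Tao and V. Vu, {\it Additive combinatorics}, Cambridge University Press (2006).

\bibitem{To} X. Tolsa, {\it Uniform rectifiability, Calder\'on--Zygmund operators with odd kernel, and quasiorthogonality}, Proc. London Math. Soc. \textbf{98} (2009).

\bibitem{U} P. Ungar, {\it $2N$ noncollinear points determine at least $2N$ directions}, J. Combin. Theory Ser. A \textbf{33} (1982).

\end{thebibliography}
\end{document}
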